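\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{Proposition}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vf}{\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
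\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[The ten components of $\Bir_2(\PP^4)$]{The ten components of the space of quadratic Cremona transformations of $\PP^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14E07, 14E05; Secondary 14J26, 14N05.}
\keywords{Cremona transformation, quadratic map, multidegree, del Pezzo surface.}

\begin{abstract}
We show that $\Bir_2(\PP^4)$ has exactly ten irreducible components, correcting the count of nine given by Grassi and Massarenti. We also find the components of each stratum of fixed multidegree. The missing component has an analogue in every dimension, and for $n\geq5$ the space $\Bir_2(\PP^n)$ has at least $13\cdot2^{n-5}$ components.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

All varieties are defined over $\CC$. Up to an automorphism of the target, a quadratic Cremona transformation of $\PP^n$ is determined by the space of quadrics spanned by its coordinates. The spaces which have no common factor and define a birational map form a locally closed subset
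$$\Bir_2(\PP^n)\subset\Gr\bigl(n+1,H^0(\OO_{\PP^n}(2))\bigr),$$
and dimensions are computed in this Grassmannian. It is stratified by the multidegree $(d_1,\ldots,d_{n-1})$, where $d_i$ is the degree of the strict transform of a general linear space of codimension $i$.

The space $\Bir_2(\PP^2)$ is irreducible, and I. Pan, F. Ronga and T. Vust showed that $\Bir_2(\PP^3)$ has three irreducible components \cite{PRV}. The study of the case $n=4$ goes back to J. G. Semple \cite{Semple}. Transformations with quadratic inverse were treated by A. Bruno and A. Verra \cite{BV}, and by L. Pirio and F. Russo \cite{PR}.

The work closest to ours is that of G. Grassi and A. Massarenti \cite{GM}. They found the eleven multidegrees which occur in $\PP^4$, constructed sixteen families realizing them, and exhibited nine irreducible components of $\Bir_2(\PP^4)$. Their main theorem \cite[Theorem 4]{GM} asserts that there are no others. We show that this assertion is false, and we give the correct classification.

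First, we turn the list of constructions in \cite[Theorem 2]{GM} into a classification. As in \cite{GM}, the symbol $p^{\PP^a}$ stands for a base point with an assigned tangent space of dimension $a$.

\begin{introthm}\label{thm:strata}
The irreducible components of the strata of $\Bir_2(\PP^4)$ of fixed multidegree are open dense subsets of the following sixteen families, one for each row.
\begin{center}
\normalfont\footnotesize
\begin{tabular}{c|c|l|c|c}
family & multidegree & general base configuration & dimension & \\ \hline
$\cR_4$ & $(2,4,8)$ & $p^{\PP^3}$, $q^{\PP^2}$, three points & $27$ & $*$\\
$\cR_4'$ & $(2,4,7)$ & line, $p^{\PP^3}$ on it, $q^{\PP^2}$, two points & $25$ & \\
$\cD_1$ & $(2,4,7)$ & line, a point of length $7$, a point & $24$ & $*$\\
$\cR_3$ & $(2,4,6)$ & conic, $p^{\PP^3}$ on it, three points & $26$ & $*$\\
$\cD_2$ & $(2,4,6)$ & double line of genus $-2$, three points & $26$ & $*$\\
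$\cD_3$ & $(2,4,6)$ & two skew lines, $p^{\PP^2}$, a point & $24$ & $*$\\
$\cD_4$ & $(2,4,5)$ & twisted cubic, $p^{\PP^2}$ & $24$ & $*$\\
$\cD_5$ & $(2,4,5)$ & conic, line, two points & $25$ & $*$\\
$\cD_6$ & $(2,4,4)$ & rational normal quartic, a point & $25$ & $*$\\
$\cT_4$ & $(2,4,4)$ & triple line, three points & $20$ & \\
$\cD_7$ & $(2,4,3)$ & elliptic normal quintic & $25$ & $*$\\
$\cT_2$ & $(2,4,2)$ & triple line, a conic meeting it & $16$ & \\
$\cL_{(4)}$ & $(2,3,4)$ & plane, four points & $22$ & $*$\\
$\cL_{(3,1)}$ & $(2,3,3)$ & plane, a line meeting it, two points & $19$ & \\
$\cL_{(2,2)}$ & $(2,3,2)$ & plane, two skew lines meeting it & $16$ & \\
$\cQ_4$ & $(2,2,2)$ & quadric surface, a point & $17$ &
\end{tabular}
\end{center}
\end{introthm}

The main theorem decides which of these families are maximal.

\begin{introthm}\label{thm:ten}
The space $\Bir_2(\PP^4)$ has exactly ten irreducible components, namely the families marked with $*$.
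\end{introthm}

The component missing from \cite{GM} is $\cL_{(4)}$. It is placed inside $\cD_3$ in \cite[Proposition 7.3]{GM}, and Remark~\ref{rem:error} explains where that argument fails. It belongs to an infinite series of components.

\begin{introthm}\label{thm:codim}
Let $n\geq3$. The multidegrees with $d_2<4$ occurring in $\Bir_2(\PP^n)$ correspond bijectively to the partitions $\lambda\neq(1^n)$ of $n$, through the formula
\begin{equation}\label{eq:partition}
d_{n-j}=\lambda_1+\cdots+\lambda_j-j+1,\qquad 1\leq j\leq n-1,
\end{equation}
and each of these strata is irreducible. The systems of quadrics through a $\PP^{n-2}$ and $n$ general points are dense in an irreducible component $\cL_{(n)}$ of $\Bir_2(\PP^n)$, of dimension $n^2+2n-2$. For $n\geq4$ it is the only component whose general base scheme has codimension two.
\end{introthm}

Finally, we show that for $n\geq3$ a component whose general member has reduced Jacobian gives rise to a component in every higher dimension. This applies to all ten components in Theorem~\ref{thm:ten}, and yields the bound in the next statement.

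\begin{introthm}\label{thm:growth}
For $n\geq5$ the space $\Bir_2(\PP^n)$ has at least $13\cdot2^{n-5}$ irreducible components. For every $n\geq2$ its components have a point in common, so it is connected.
\end{introthm}

We do not determine the exact number of components for $n\geq5$, and we do not expect this bound to be sharp.

Our proofs are logically independent of \cite{GM} and use no computer calculation. However, we borrow from that paper the seven nets on a smooth quartic del Pezzo surface, the projection from a base point of rank one, and the description of the systems through a plane by bundles on $\PP^1$.

There are two new ingredients. To prove that a family is a component, we rescale an arbitrary deformation near the base scheme and show that leaving the family would destroy birationality. To prove that the list is complete, we deform the net induced on a singular del Pezzo surface to a smooth one, without changing the multidegree. This replaces the study of the discriminant and of normal forms in \cite{GM}.

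\subsection*{Organization of the paper}
Section~\ref{sec:general} fixes the notation and proves connectedness. Section~\ref{sec:codim} contains the proof of Theorem~\ref{thm:codim}, and in particular the tenth component. In Sections~\ref{sec:dp} and \ref{sec:rank} we classify the transformations of $\PP^4$ whose base scheme has dimension at most one. Section~\ref{sec:ext} constructs components in higher dimension, and Section~\ref{sec:count} completes the proofs.

\section{Quadratic maps and their degenerations}\label{sec:general}

Write $\PP^n=\PP(V)$. A system $W$ gives a quadratic map $Q:V\to W^*$ and a rational map $\vf_W$. We denote by $B$ its base scheme and by $J=\det dQ$ its Jacobian, a form of degree $n+1$. The \emph{rank} of a point $p\in B$ is the rank of $dQ$ at $p$. It is positive if $\vf_W$ is dominant.

We use the following standard facts freely; see \cite[Chapter 7]{Dol} for multidegrees.
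\begin{itemize}
\item The numbers $d_i$ are lower semicontinuous and log-concave. On $\Bir_2(\PP^n)$ we have $d_{n-1}=\deg\vf_W^{-1}\geq2$. For $n\geq3$, we have $d_2<4$ if and only if $B$ has codimension two.
\item A dominant limit of birational maps is birational.
\item If a birational map is \'etale at $z$, its inverse is regular at the image of $z$. Hence no other point of its domain has the same image.
\end{itemize}

A \emph{family} is an irreducible closed subset of $\Bir_2(\PP^n)$. A member of a family is \emph{ordinary} if it has the multidegree of the general member. A family is an irreducible component as soon as it contains every small analytic arc of $\Bir_2(\PP^n)$ through one of its points.

\begin{Proposition}\label{prop:connected}
Let $n\geq2$. The closure of every $\PGL_{n+1}$-orbit in $\Bir_2(\PP^n)$ contains
$\langle x_0^2,x_0x_1,\ldots,x_0x_{n-1},x_0x_n+x_1^2\rangle$.
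\end{Proposition}

\begin{proof}
We rescale at a general point, as in \cite{BZ}. If $\vf_W$ is \'etale at $[1:0:\cdots:0]$, then
$W=\langle x_0^2+q_0,\ x_0x_1+q_1,\ldots,x_0x_n+q_n\rangle$
with $q_i\in\CC[x_1,\ldots,x_n]$. Adding a linear form to $x_0$, we may assume $\sum_{i\geq1}\partial q_i/\partial x_i=0$.

Such tuples $(q_0;q_1,\ldots,q_n)$ form the sum of two irreducible $\GL_n$-modules, on which scalars act with weights $2$ and $1$. Our tuple is non-zero, since $W$ has no common factor. By Borel's fixed point theorem in the weighted projective space, its orbit closure contains a non-zero sum of highest weight vectors $(ax_1^2;0,\ldots,0,bx_1^2)$. The associated map is dominant, hence birational. It has degree two if $a\neq0$, so $a=0$.
\end{proof}

\section{Base schemes of codimension two}\label{sec:codim}

In this section $n\geq3$. By Castelnuovo's bound, a non-degenerate variety of codimension two lies on at most three independent quadrics. Hence a component of $B$ of codimension two lies in a hyperplane, on which $W$ does not vanish identically. It is therefore a quadric or a linear space.

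Let $\cQ_n$ be the closed set of those $W\in\Bir_2(\PP^n)$ whose restriction to some hyperplane is one-dimensional. It contains all systems with a quadric of codimension two in the base.

\begin{Lemma}\label{lem:quadric}
The set $\cQ_n$ is irreducible of dimension $2n+\binom{n+1}{2}-1$, and all its members have multidegree $(2,\ldots,2)$. For $n\geq4$ it is not a component of $\Bir_2(\PP^n)$.
\end{Lemma}

\begin{proof}
Write $W=\langle hx_1,\ldots,hx_n,f\rangle$ with $h\nmid f$, and set $o=V(x_1,\ldots,x_n)$. The first $n$ coordinates recover the line through $o$. On a general such line the map is given by a pencil $\langle hs,f\rangle$, where $s$ is linear and vanishes at $o$. If $f(o)\neq0$, this pencil has no base point and the map has degree two. If $f(o)=0$, the map is birational whenever it is dominant.

The triples $(h,o,f)$ with $f(o)=0$ form an irreducible variety. A general one gives $W=\langle x_0x_1,\ldots,x_0x_n,q(x)\rangle$, where $x=(x_1,\ldots,x_n)$ and $q$ is non-degenerate. This yields the dimension. Since $V(h,f)\subset B$, we have $d_2\leq2$, and log-concavity gives $2=d_1\geq\cdots\geq d_{n-1}\geq2$.

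If $n\geq4$, the form $q$ has an isotropic plane, so there is $\omega\in\mathfrak{so}(q)$ with $\omega\neq0$ and $\omega^2=0$. Consider
$$Q_\eps(x_0,x)=(t,q(x)),\qquad t=(x_0+\eps x_1\omega)x.$$
We have $q(t)=x_0^2q(x)$ and $x_0^2x=(x_0-\eps x_1\omega)t$. The first identity recovers $x_0$ up to sign, and the second then recovers $x_1$ and $x$. So $Q_\eps$ defines a Cremona transformation. For $\eps\neq0$ its base locus is $\{o\}\cup V(x_0,x_1\omega x,q)$, which has codimension three. Hence the general member of $\cQ_n$ deforms out of $\cQ_n$.
\end{proof}

Now assume that $B$ contains a linear space $P=V(u,v)$ of codimension two. The quadrics through $P$ cut linear forms on the fibers of $\Bl_P\PP^n\to\PP^1$, and
$$H^0(\I_P(2))=H^0(\PP^1,\cE),\qquad \cE=\OO(1)^{\oplus(n-1)}\oplus\OO(2).$$
If $\vf_W$ is dominant, the image $\cF$ of $W\otimes\OO\to\cE$ has rank $n$ and the kernel is $\OO(-a)$. A general fiber is mapped isomorphically onto a hyperplane, and $a$ of these hyperplanes pass through a general point. So birationality means $a=1$. In this case $\cF\simeq\OO^{\oplus(n-1)}\oplus\OO(1)$ and $W=H^0(\cF)$. Conversely, every such subsheaf of $\cE$ defines a birational map.

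The quotient $\cE/\cF$ has length $n$, and is isomorphic to $\bigoplus_i\OO_{D_i}$ for unique effective divisors $D_1\geq D_2\geq\cdots$ on $\PP^1$. Set $\lambda_i=\deg D_i$. The system $W$ has a common factor exactly when $\lambda=(1^n)$.

\begin{Lemma}\label{lem:linear}
For each partition $\lambda\neq(1^n)$ of $n$, the systems of type $\lambda$ form a non-empty irreducible set, and their multidegree is given by \eqref{eq:partition}. The closure $\cL_\lambda$ of this set lies in $\cL_{(n)}$. Moreover, $\cL_{(2,1^{n-2})}\subset\cQ_n$.
\end{Lemma}

\begin{proof}
The divisors $D_i-D_{i+1}$ vary in a product of projective spaces. The surjections $\cE\to\bigoplus\OO_{D_i}$ with kernel isomorphic to $\cE(-1)$ form an open subset of a vector bundle over this product. This proves irreducibility. Diagonal matrices of linear forms $\cE(-1)\to\cE$ realize every $\lambda$.

A general $\PP^j$ in the target cuts out a subbundle $\cG\subset\cF^*$ of rank $j$ and degree $-1$, whose fibers at the points of $D_1$ are general. By the Smith normal form, $\cG\cap\cE^*$ has colength $\lambda_1+\cdots+\lambda_j$ in $\cG$. The strict transform of $\PP^j$ is the scroll defined by $(\cG\cap\cE^*)(1)\subset\cE^*(1)\subset V\otimes\OO$. Its degree is $1+\lambda_1+\cdots+\lambda_j-j$, which is \eqref{eq:partition}.

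For a dominant system, $a=1$ means that $vw_1=uw_2$ for some non-zero $w_1,w_2\in W$. Equivalently, $h\langle u,v\rangle\subset W$ for some linear form $h$. The triples $(P,h,W)$ with $h\langle u,v\rangle\subset W\subset H^0(\I_P(2))$ form an irreducible variety, and $\lambda=(n)$ holds on a non-empty open subset of it. Hence $\cL_\lambda\subset\cL_{(n)}$.

Finally, if $\lambda=(2,1^{n-2})$, then $W$ has one-dimensional restriction to the hyperplane over $D_{n-1}$.
\end{proof}

For a general member of $\cL_\lambda$, the sheaf $\cE/\cF$ is a sum of skyscrapers $\CC^l$ at distinct points, where $l$ runs over the parts of the conjugate partition. Each of them contributes $1+l(n-l)$ parameters and adds a $\PP^{l-1}$ to the base. This gives the three rows $\cL_\lambda$ in Theorem~\ref{thm:strata}, and $\dim\cL_{(n)}=2(n-1)+n^2$.

In particular, a general member of $\cL_{(n)}$ consists of the quadrics through $P$ and $n$ general points. Choose coordinates in which these are the points $e_1,\ldots,e_n$, and $e_0\in P$. After rescaling,
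\begin{equation}\label{eq:Ln}
\begin{gathered}
W=\langle x_0u,\ x_0v,\ x_1(v-a_1u),\ldots,x_n(v-a_nu)\rangle,\\
u=x_1+\cdots+x_n,\qquad v=a_1x_1+\cdots+a_nx_n,
\end{gathered}
\end{equation}
with distinct constants $a_i$. The last $n$ generators have sum zero. The hyperplanes $x_0=0$ and $v=a_iu$ are contracted, so the Jacobian is $x_0\prod_i(v-a_iu)$ up to a constant, and it is reduced.

\begin{Proposition}\label{prop:tenth}
The family $\cL_{(n)}$ is an irreducible component of $\Bir_2(\PP^n)$.
\end{Proposition}

\begin{proof}
Take $W$ as in \eqref{eq:Ln}. Write $V=X\oplus Y$, where $P=\PP(Y)$ and $u,v$ are coordinates on $X$. Then $Q(x,y)=\beta(x,y)+q(x)$, where
$$\beta(x,y)=\bigl(uy_0,\ vy_0,\ (v-a_1u)y_1,\ldots,(v-a_nu)y_n\bigr).$$
If $y\in Y$ is non-zero and $y_0=0$, at least two of the $y_i$ are non-zero. So $\beta$ defines a morphism $\nu:\PP(X)\times\PP(Y)\to\PP^n$ with $\nu^*\OO(1)=\OO(1,1)$. The first two coordinates recover $[x]$, and each $\beta(x,\cdot)$ with $x\neq0$ is injective. Hence $\nu$ is birational onto a hypersurface $R$.

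For general $y$, the line $\nu(\PP(X)\times\{y\})$ lies in no plane contained in $R$. Indeed, the strict transform of such a plane would be a surface of degree one in the Segre variety, containing $\PP(X)\times\{y\}$. But every plane in the Segre variety lies in a fiber over $\PP(X)$.

Let $Q_\eps=b_\eps(y)+\beta_\eps(x,y)+q_\eps(x)$ be an arc of birational maps with $Q_0=Q$. Among the quadratic maps $Y\to W^*$, choose a complement $\mathcal C$ of the subspace
$$\{\,y\mapsto\beta(Ay,y)\ :\ A\in\Hom(Y,X)\,\}.$$
By the implicit function theorem, after a substitution $x\mapsto x+A_\eps y$ we may assume $b_\eps\in\mathcal C$. It is enough to prove that $b_\eps=0$, since then every $Q_\eps$ vanishes on $P$ and Lemma~\ref{lem:linear} applies. Suppose instead that $b_\eps=\eps^kb+\cdots$ with $0\neq b\in\mathcal C$. Then
$$\lim_{\eps\to0}\eps^{-k}Q_\eps(\eps^kx,y)=\widetilde Q(x,y):=b(y)+\beta(x,y).$$
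If $\widetilde Q$ were dominant, a general point of the target would have two \'etale preimages in $\PP^n$ for small $\eps\neq0$. One would tend to $P$, and the other to the preimage under $\vf_W$. This contradicts birationality, so $\widetilde Q$ is not dominant.

Since $\widetilde Q(s^{-1}x,sy)\to\beta(x,y)$ as $s\to0$, the closure of the image of $\widetilde Q$ contains the cone over $R$. It is irreducible, so the two coincide. Thus $\beta(X,y)+\CC b(y)$ lies in the cone over $R$, and the second paragraph gives $b(y)\in\beta(X,y)$ for general $y$.

The map $\beta(\cdot,y)$ is injective for all $y\neq0$. Hence $b(y)=\beta(A(y),y)$ for a section $A$ of $X\otimes\OO_P(1)$, that is, a linear map $Y\to X$. This contradicts $0\neq b\in\mathcal C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
A system with $d_2<4$ lies in $\cQ_n$ or has a type $\lambda$. Formula \eqref{eq:partition} determines $\lambda$, and gives $(2,\ldots,2)$ for $\lambda=(2,1^{n-2})$. Now apply Lemmas~\ref{lem:quadric} and \ref{lem:linear} and Proposition~\ref{prop:tenth}.
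\end{proof}

\begin{Remark}\label{rem:error}
In the proof of \cite[Proposition 7.3]{GM}, a system $W_t\in\cD_3$ with base $L_{1,t}+L_{2,t}+p_t^{\PP^2}+q_t$ degenerates so that both planes $\langle p_t,L_{i,t}\rangle$ tend to $P=V(u,v)$. The products of the equations of these two planes span a four-dimensional space. Its members satisfy all the base conditions except the one at $q_t$, so it meets $W_t$ in dimension at least three. Its limit contains $u^2,uv,v^2$. Hence $W_0$ contains two independent quadrics in $u,v$, and all base points of $W_0$ outside $P$ lie in one hyperplane through $P$. The four distinct roots of the binary quartics computed there cannot, therefore, come from four points outside $P$, as is claimed.
\end{Remark}

\section{Nets on quartic del Pezzo surfaces}\label{sec:dp}

\begin{Lemma}\label{lem:cartier}
Let $n\in\{3,4\}$ and $W\in\Bir_2(\PP^n)$. Assume that $\dim B\leq1$ and that only finitely many base points have rank less than $n-2$. Then $n-2$ general members of $W$ cut out a normal surface $X$, on which $W$ induces a birational net. The base ideal of this net is principal at each singular point of $X$ of rank at least $n-2$.
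\end{Lemma}

\begin{proof}
Since $\dim B\leq1$, the complete intersection $X$ is the strict transform of a general plane. It is smooth outside $B$ by Bertini's theorem.

At the generic point of a curve in $B$, some $n-2$ members of $W$ cut out a smooth surface, on which the base ideal is principal. So there is a finite set $\Sigma$, independent of $X$, outside which $B$ is a locally complete intersection curve. Its conormal bundle has rank $n-1$, and its twist by $\OO(2)$ is generated by $W$. Now $n-2$ general sections of such a bundle become dependent only in codimension two, hence nowhere on $B\setminus\Sigma$. So the base ideal is principal on $X\setminus\Sigma$.

A general $X$ is smooth at any prescribed finite set of base points of rank at least $n-2$. Apply this to the points of $\Sigma$ of such rank, and to one point on each curve in $B$. This proves the last assertion and shows that $X$ has isolated singularities, so that it is normal.
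\end{proof}

For the rest of this section $n=4$. A normal rational Gorenstein surface with ample anticanonical class has only rational double points \cite{HW}. So if $X$ is a normal rational intersection of two quadrics, its minimal resolution $\widetilde X$ is a weak del Pezzo surface of degree four. It is a blow-up of $\PP^2$ at five possibly infinitely near points, and its hyperplane class is $H=-K_{\widetilde X}$. We refer to \cite[Chapter 8]{Dol} for these surfaces.

Consider a birational net in $|2H|$, with fixed part $C$, and set $c=H\cdot C$. Let $Y\to\widetilde X$ resolve the base points of the moving part, with multiplicities $m_1,\ldots,m_s$ and total exceptional divisors $F_1,\ldots,F_s$. Then $M=2H-C-\sum m_jF_j$ is the pull-back of a line under a birational morphism $Y\to\PP^2$. Hence $h^0(M)=3$, $h^1(M)=0$, $M^2=1$ and $K_Y\cdot M=-3$. The last two equalities read
\begin{equation}\label{eq:noether}
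\sum m_j=5-c,\qquad C^2=\sum m_j^2+4c-15.
\end{equation}
In the situation of Lemma~\ref{lem:cartier} we have $d_3=H\cdot M=8-c$.

\begin{Lemma}\label{lem:smooth}
Let $X=V(a_1,a_2)$ be a smooth intersection of two quadrics. Let $W$ be the inverse image in $H^0(\OO_{\PP^4}(2))$ of a birational net in $|2H|$. Then $\vf_W$ is birational, of multidegree $(2,4,8-c)$.
\end{Lemma}

\begin{proof}
Let $\Pi$ be the plane in the target defined by $a_1,a_2$. Suppose that $z_k\to p\in B$ and $\vf_W(z_k)\to y\in\Pi$. In an affine chart, $a_i(z_k)=o(|Q(z_k)|)$. Since $a_1,a_2$ are part of a system of local coordinates, there are points $z_k'\in X$ at distance $o(|Q(z_k)|)$ from $z_k$. Then $\vf_W(z_k')\to y$.

So the inverse image of $\Pi$ in the graph of $\vf_W$ is supported on the graph of $\vf_W|_X$, and it is generically reduced. Therefore $d_2=H^2$, $d_3=H\cdot M$, and $\vf_W$ has topological degree $M^2=1$.
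\end{proof}

Let us recover the seven nets of \cite{GM} on a smooth $X$. We can write $C=N+\sum a_iL_i$, where $N$ is nef, the $a_i$ are positive integers, and the $L_i$ are disjoint lines orthogonal to $N$. The system $|N|$ is free, and $4N^2\leq(H\cdot N)^2$. Now use \eqref{eq:noether}.
\begin{itemize}
\item There is no solution if $C=0$ or if $C$ is a conic. So for $c\leq2$ the divisor $C$ is a line, a double line, or a pair of skew lines.
\item If $c=3$, then $C^2=\pm1$. So $C$ is nef, or it is the sum of a conic and a disjoint line.
\item If $c=4$ or $5$, then $C^2=2$ or $5$ respectively. This exceeds $(c-1)^2/4-1$, so $C$ is nef.
\end{itemize}
With adjunction we obtain the following table.
\begin{center}
\footnotesize
\begin{tabular}{c|l|c|c|c}
$i$ & general member of $|C|$ & $(m_j)$ & $\dim|C|$ & plane model\\ \hline
$1$ & line & $(3,1)$ & $0$ & $(4;1^5\mid3,1)$\\
$2$ & double line & $(1,1,1)$ & $0$ & $(2;0^5\mid1,1,1)$\\
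$3$ & two skew lines & $(2,1)$ & $0$ & $(3;1^3,0^2\mid2,1)$\\
$4$ & twisted cubic & $(2)$ & $2$ & $(3;1^4,0\mid2)$\\
$5$ & conic and a line skew to its plane & $(1,1)$ & $1$ & $(2;1,0^4\mid1,1)$\\
$6$ & rational normal quartic & $(1)$ & $3$ & $(2;1^2,0^3\mid1)$\\
$7$ & elliptic normal quintic & none & $5$ & $(1;0^5\mid\,)$
\end{tabular}
\end{center}
The last column gives the degree of a plane de Jonqui\`eres net, its multiplicities at the five points blown up in $X$, and its other multiplicities. It shows that each row occurs. Indeed, the class $C$ is twice a line in row $2$, and is effective by Riemann--Roch in the others.

Fix a row. The curves of the given kind in $\PP^4$ form an irreducible family on which $h^0(\I_C(2))$ is constant; in row $2$ we use the reduced line. So the tuples $(X,C,p_1,\ldots,p_s)$, with distinct points $p_j\in X$, form an irreducible variety. It is an open condition that $|M|$ be a free net. We define $\cD_i$ as the closure of the set of resulting systems $W$.

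The one-dimensional part of the base scheme of a general such $W$ is $C$, and its isolated points are the $p_j$. Hence every smooth pencil in $W$ gives the same row, and
$$\dim\cD_i=\dim\Gr(2,15)+\dim|C|+2s-\dim\Gr(2,5)=20+\dim|C|+2s.$$

\begin{Lemma}\label{lem:jac}
A general member of $\cD_i$ has reduced Jacobian.
\end{Lemma}

\begin{proof}
For a de Jonqui\`eres net with general base points, the morphism $Y\to\PP^2$ contracts disjoint $(-1)$-curves, so its ramification divisor is reduced. On $X\setminus B$ this divisor is cut out by $J$. A multiple factor of $J$ would therefore cut on $X$ a divisor supported on $C$. Being ample, it would be connected, and hence a multiple of one component of $C$. But none of these components is numerically proportional to $H$.
\end{proof}

The next lemma is our main tool for the upper bound.

\begin{Lemma}\label{lem:deform}
Let $W$ and $X$ be as in Lemma~\ref{lem:cartier}, with $n=4$. If $C$ is a sum of effective divisors $G$ with $h^1(\widetilde X,G)=0$, then $W$ is an ordinary member of some $\cD_i$.
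\end{Lemma}

\begin{proof}
The surface $Y$ is obtained from $\PP^2$ by $5+s$ successive blow-ups. Let $Y_b$ be the universal family of such sequences. Its base is smooth and irreducible, and all divisor classes on $Y$ extend to it.

By cohomology and base change, the sections of a line bundle with $h^1=0$ extend to nearby fibers. This applies to $H$, $2H$, $M$, the $F_j$, and the summands of $C$. In particular, the equation of $C+\sum m_jF_j$ extends to a section $\sigma_b$, and the coordinates of $\PP^4$ extend to a basis of $H^0(Y_b,H)$. The map $H^0(\OO_{\PP^4}(2))\to H^0(Y_b,2H)$ remains surjective. The inverse images $W_b$ of $\sigma_bH^0(Y_b,M)$ thus form a deformation of $W$.

For general $b$, the image of $Y_b$ in $\PP^4$ is smooth, the last $s$ centers are distinct points of it, and $|M|$ is a free net. Moving the fixed part in its linear system, we see that $W_b\in\cD_i$ for a row with the same value of $c$. Hence $W\in\cD_i$, and both have $d_3=8-c$.
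\end{proof}

\begin{Proposition}\label{prop:ranktwo}
Let $W\in\Bir_2(\PP^4)$. If $\dim B\leq1$ and no base point has rank one, then $W$ is an ordinary member of some $\cD_i$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{lem:cartier}, $C$ is orthogonal to all $(-2)$-curves of $\widetilde X$. If $C+H=C-K_{\widetilde X}$ is nef, it is also big. Then $h^1(C)=0$ by Kawamata--Viehweg vanishing, and Lemma~\ref{lem:deform} applies.

Otherwise there is a $(-1)$-curve $L$ with $C\cdot L\leq-2$. Then $C\geq2L$ and $2\leq c\leq5$. By \eqref{eq:noether}, $C^2\geq3c-10$. The Cauchy--Schwarz inequality for $4C-cH$ and $4L-H$ in the negative definite space $H^\perp$ gives
$$(c+8)^2\leq5(c^2-4C^2)\leq5(c^2-12c+40).$$
This means $(c-2)(c-17)\geq0$, so $c=2$. Thus $C=2L+Z$, with $Z$ effective and supported on $(-2)$-curves. We have $0\leq Z\cdot L=C\cdot L+2\leq0$, and therefore $Z^2=Z\cdot C=0$. Hence $Z=0$ and $C=L+L$. Since $h^1(L)=0$, Lemma~\ref{lem:deform} applies again.
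\end{proof}

\section{Base points of rank one}\label{sec:rank}

Let $W\in\Bir_2(\PP^4)$ have $\dim B\leq1$ and a base point $p=[1:0:0:0:0]$ of rank one. Then
$$W=\langle x_0\ell+q,\ W'\rangle,$$
where $\ell$, $q$ and $W'$ involve only $x_1,\ldots,x_4$. The maps $\vf_W$ and $\vf_{W'}$ have the same topological degree, and a common factor of $W'$ would put a surface in $B$. So $W'\in\Bir_2(\PP^3)$. We call $W$ a \emph{lift} of $W'$. We need the following form of the classification in \cite{PRV}.

\begin{Lemma}\label{lem:P3}
Let $S$ be a general member of $W'\in\Bir_2(\PP^3)$, and let $C_0$ be the fixed part of the net induced on its minimal resolution $\widetilde S$. Set $e=d_2(W')=4-\deg C_0$. Then one of the following holds.
\begin{enumerate}
\item $e=2$ and $C_0$ is a plane section.
\item $e=3$, $S$ is smooth and $C_0$ is a line.
\item $e=4$, $S$ is smooth, $C_0=0$, and the base points have multiplicities $2,1,1,1$.
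\end{enumerate}
The systems with given $e$ are dense in a family $\cH_e$, of dimension $11$, $13$, $14$ respectively. The families $\cH_3$ and $\cH_4$ are components of $\Bir_2(\PP^3)$, and their general members have reduced Jacobian.
\end{Lemma}

\begin{proof}
We have $\deg C_0\leq2$. If $S$ is a cone, Lemma~\ref{lem:cartier} shows that $C_0$ is the pull-back of a non-zero Cartier divisor, hence a plane section. If $S$ is smooth, $C_0$ is not of type $(2,0)$ or $(0,2)$, because the net is birational. If $C_0=0$, the multiplicities have sum $5$ and their squares have sum $7$. This gives the three cases, and $\cH_2=\cQ_3$, $\cH_3=\cL_{(3)}$.

In case (3) we may move the four base points to general points of $S$, exactly as in Lemma~\ref{lem:deform}. So the open set $e=4$ is irreducible, of dimension $9+8-3$. It contains $\langle x_4(x_1+x_2+x_3),x_1x_2,x_1x_3,x_2x_3\rangle$, whose Jacobian is reduced. The assertions on $\cH_3$ were proved in Section~\ref{sec:codim}.
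\end{proof}

Let $\cR_e$ be the closure of the set of all lifts of members of $\cH_e$, with $p$ varying. For a general lift, $\ell$, $q$ and $W'$ have no common zero in $\PP^3$. Then $p$ is the only base point of rank one, so $\dim\cR_e=4+\dim\cH_e+9$. The preimage of a general line is the image of a curve of degree $e$ under $[-q':\ell x_1:\cdots:\ell x_4]$, with $q'\in q+W'$ general. Hence $d_3=2e$.

Define $\cR_4'\subset\cR_4$ in the same way, starting from a general $W'\in\cH_4$ with a marked simple base point $a$ and imposing $\ell(a)=q(a)=0$. It is irreducible by the proof of Lemma~\ref{lem:P3}, and has dimension $25$. The only base curve of its general member is the generically reduced line $\overline{pa}$, so $d_3=7$.

The following inclusion is obtained in \cite{GM} with the help of a computer.

\begin{Lemma}\label{lem:R2}
We have $\cR_2\subset\cD_6$.
\end{Lemma}

\begin{proof}
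For a general member $W$ of $\cR_2$, choose coordinates $x_0,\ldots,x_3,h$ such that $\ell=x_1$ and the base conic of $W'$ is $V(h,g)$. Then $W$ consists of the members of
$$W^+=\langle hx_1,\ hx_2,\ hx_3,\ h^2,\ g,\ f\rangle,\qquad f=x_0x_1+q,$$
which vanish at a point $z$ with $h(z)\neq0$. Here $g,q$ are general quadrics in $x_1,x_2,x_3$.

The curve $R_0=V(h,g,f)$ is a rational quartic with a node at $p$. Let $s=(s_0,\ldots,s_3)$ be binary quartics parametrizing it, and complete them by $s_4$ to a basis. The quadratic expressions in $s$ form the hyperplane $H^0(\OO_{R_0}(2))$ of $H^0(\OO_{\PP^1}(8))$. This hyperplane contains $s_4s_1,s_4s_2,s_4s_3$, which vanish over the node, and does not contain $s_4s_0$. So $s_4s_i=g_i(s)$ for $i=1,2,3$, and $s_4^2=\gamma s_4s_0+g_4(s)$, for some quadrics $g_i$ and some $\gamma\in\CC$.

For $t\neq0$ the rational normal quartic $R_t=[s_0:\cdots:s_3:ts_4]$ therefore lies on
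$$hx_i-tg_i\quad(i=1,2,3),\qquad h^2-t\gamma hx_0-t^2g_4,\qquad g,\qquad f.$$
Hence $W=\lim_{t\to0}H^0(\I_{R_t\cup z}(2))\in\cD_6$.
\end{proof}

\begin{Proposition}\label{prop:rankone}
Let $W\in\Bir_2(\PP^4)$ have $\dim B\leq1$. If the set of base points of rank one is finite and non-empty, then $W$ is an ordinary member of $\cR_3$, $\cR_4$, $\cR_4'$ or some $\cD_i$.
\end{Proposition}

\begin{proof}
Let $X$ be as in Lemma~\ref{lem:cartier}. It has a rational double point at $p$. Let $\alpha$ be its fundamental cycle, so that $\mathfrak m_p\OO_{\widetilde X}=\OO(-\alpha)$ and $\alpha^2=-2$. Projection from $p$ maps $\widetilde X$ birationally onto a general member $S$ of $W'$, and is given by $H-\alpha$. It factors through a composition of four blow-ups $\rho:\widetilde X\to\widetilde S$, with total exceptional divisors $E_1,\ldots,E_4$. The net on $\widetilde X$ is the pull-back of the net on $\widetilde S$, plus $2\alpha$. Hence
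$$C=2\alpha+\rho^*C_0+\sum\mu_iE_i,$$
where $\mu_i\geq0$ is the multiplicity of the moving part at the $i$-th center. In particular, $d_3=2e-\sum\mu_i$.

View $C-2\alpha$ as a sum of divisors $G$, each equal to some $E_i$ or to $\rho^*C_0\neq0$. Each of them has $h^1(G)=0$. We claim that also $h^1(G+\alpha)=0$.

If $G$ is the pull-back of a plane section, then $G+\alpha\sim H$. Otherwise $G\cdot\alpha=1$, and $G+\alpha$ has degree $\delta\in\{1,2\}$ and square $\delta-2$, so $\chi(G+\alpha)=\delta$. By the Hodge index theorem and parity, a non-zero nef class of degree at most two has degree two and square zero, and so it has $h^0=2$. Applying this to the moving part of $|G+\alpha|$ gives $h^0(G+\alpha)\leq\delta$. The claim follows.

If there are at least two summands $G$, add one copy of $\alpha$ to each of two of them and apply Lemma~\ref{lem:deform}. If all $\mu_i$ vanish, then $d_3=2e$ and $W$ is an ordinary member of $\cR_e$. For $e=2$ it is then an ordinary member of $\cD_6$, by Lemma~\ref{lem:R2}.

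In the remaining case $e=4$ and $\sum\mu_i=1$, so $d_3=7$. Multiplicities do not increase under blowing up, so the center with $\mu_i=1$ is a proper point $a\in S$. The image of $E_i$ is the line $\overline{pa}$, whence $\ell(a)=q(a)=0$. Move the base points of the net to general points of $S$, keeping track of $a$, and deform $\ell$ and $q$ so that they still vanish there. This shows that $W\in\cR_4'$.
\end{proof}

\begin{Proposition}\label{prop:triple}
The systems $W\in\Bir_2(\PP^4)$ with $\dim B=1$ and infinitely many base points of rank one are ordinary members of two families $\cT_4$ and $\cT_2$. These have $d_3=4$ and $d_3=2$, and dimensions $20$ and $16$.
\end{Proposition}

\begin{proof}
A curve of base points of rank one has multiplicity at least four in the intersection of three general members of $W$. This intersection has degree eight and a non-empty moving part. So there is only one such curve, and it is a line $\langle e_0,e_1\rangle$.

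The members of $W$ singular at $e_0$ and $e_1$ form a space $W''$ of conics in $x_2,x_3,x_4$. It has dimension at least three, and exactly three by dominance. Since the rank at $e_0+e_1$ is also one, we get
$$W=\langle x_0h+a,\ x_1h+b,\ W''\rangle,\qquad h,a,b\in\CC[x_2,x_3,x_4].$$
This system is birational if and only if $W''$ is. So either $W''\in\Bir_2(\PP^2)$, which is irreducible of dimension six, or $W''$ consists of all the multiples of a linear form. The line, the form $h$ and the quotient $W/W''$ contribute $6+2+6$ further parameters. This gives the two families and their dimensions.

The forms $h,a,b,W''$ have no common zero in $\PP^2$, because $B$ contains no plane. The preimage of a general line is the image of a general moving curve of $W''$ under $[-a':-b':hx_2:hx_3:hx_4]$, with $a'\in a+W''$ and $b'\in b+W''$ general. Its degree is four in the first case and two in the second.
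\end{proof}

\section{Fiberwise linear extensions}\label{sec:ext}

Let $\cK$ be a component of $\Bir_2(\PP^{m-1})$, and let $k\geq1$. Write the source and target as $X\oplus Y$ and $U'\oplus U''$, with $\dim X=\dim U'=m$ and $\dim Y=\dim U''=k$. Consider the maps
$$Q(x,y)=\bigl(Q'(x),\ L(x)y+q(x)\bigr),$$
where $Q'$ defines a member of $\cK$, the map $q$ is quadratic, and $L:X\to\Hom(Y,U'')$ is linear with $\det L\neq0$. They are birational, with Jacobian $J'\det L$, where $J'$ is the Jacobian of $Q'$. Let $\cK^{[k]}\subset\Bir_2(\PP^{m+k-1})$ be the closure of the set of their projective transforms.

For $k=1$ this is the classical monoidal extension, see \cite{CCMRZ}. In particular, $\cH_e^{[1]}=\cR_e$. Lemma~\ref{lem:R2} shows that $\cK^{[k]}$ need not be a component.

\begin{Proposition}\label{prop:ext}
Assume that $m\geq4$ and that a general member of $\cK$ has reduced Jacobian. Then $\cK^{[k]}$ is an irreducible component of $\Bir_2(\PP^{m+k-1})$, and its general member has reduced Jacobian.
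\end{Proposition}

Fix a general $Q'$ in $\cK$, and then a general $L$. Set
$$\Delta=V(\det L)\subset\PP(X),\qquad \widetilde\Delta=\{L(x)y=0\}\subset\PP(X)\times\PP(Y).$$
The complete intersection $\widetilde\Delta$ is smooth and irreducible. Outside a subset of codimension two of $\widetilde\Delta$, the matrix $L(x)$ has corank one and $\widetilde\Delta\to\Delta$ is an isomorphism. There we denote by $\mu$ a local generator of the left kernel of $L(x)$. The tangent space to the affine cone $\widehat\Delta$ is then $\{\xi\in X:\mu L(\xi)y=0\}$.

\begin{Lemma}\label{lem:delta}
Under the hypotheses of Proposition~\ref{prop:ext}, the following hold.
\begin{enumerate}
\item On $\widetilde\Delta$ the bundles $\OO(-1,1)$ and $\OO(-1,2)$ are acyclic, and $H^0(\OO(0,j))=S^jY^*$ for $j=1,2$. The bilinear forms vanishing on $\widetilde\Delta$ are the combinations of the entries of $L(x)y$.
\item If a quadratic map $b:Y\to U''$ satisfies $\mu b(y)=0$ on $\widetilde\Delta$, then $b=0$.
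\item Let $\Theta$ be a section of $U'\otimes\OO_{\widetilde\Delta}(i,j)$, and set $\xi=(dQ'_x)^{-1}\Theta$. If $\mu L(\xi)y$ has no poles, then $\xi$ is a regular section of $X\otimes\OO_{\widetilde\Delta}(i-1,j)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The Koszul resolution of $\OO_{\widetilde\Delta}$ consists of sums of the bundles $\OO(-r,-r)$ with $0\leq r\leq k$. On the ambient product, $\OO(i,j)$ is acyclic if $-m<i<0$ or $-k<j<0$. Since $m\geq4$, all the assertions follow.

(2) Restricting to a general subspace of $X$, we may assume $m=4$. Then $L(x)$ has corank one on all of $\widetilde\Delta$, and there is an exact sequence
$$0\to\OO(-1,1)\to Y\otimes\OO(-1,2)\to(\ker\mu)\otimes\OO(0,2)\to0.$$
By (1) the last bundle has no sections. So $b$ vanishes on $\widetilde\Delta$, and $b=0$ by (1) again.

(3) Poles can occur only along $J'=0$. At a smooth point $x$ of this reduced hypersurface, $\ker dQ'_x$ is a line. It differs from $\CC x$ if $Q'(x)\neq0$. The resulting pairs of a point and a direction form a set of dimension $m-2$ in the flag variety $\PP(T\PP(X))$. The flags tangent to the smooth locus of $\Delta$ have codimension two.

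Since $\Delta$ is a general translate, Kleiman's transversality theorem applies. It shows that a general point $x$ of any component of $\Delta\cap V(J')$ is of the kind just considered, and satisfies $\ker dQ'_x\cap T_x\widehat\Delta=0$. The leading coefficient of a pole of $\xi$ would lie in this intersection. So there is no pole.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
The form $J'\det L$ is reduced. Consider an arc of birational maps through $(Q'(x),L(x)y)$, and write it as
$$Q_\eps=\bigl(Q'_\eps(x)+N_\eps(x)y+c_\eps(y),\ \ q_\eps(x)+L_\eps(x)y+b_\eps(y)\bigr).$$
To first order, the changes of coordinates $x\mapsto x+Ay$ and $u'\mapsto u'+Du''$ add to $(N,b)$ the pairs
\begin{equation}\label{eq:trivial}
\bigl(dQ'_x(Ay)+DL(x)y,\ \ L(Ay)y\bigr).
\end{equation}
By the implicit function theorem, we may assume that $(N_\eps,b_\eps)$ lies in a fixed complement $\mathcal C$ of the space of these pairs. We claim that $N_\eps,b_\eps,c_\eps$ vanish identically. Granting this, $Q'_\eps$ is birational. It lies in $\cK$, since $Q'$ lies on no other component, and so the arc lies in $\cK^{[k]}$.

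Suppose the claim is false. After a base change, the number
$$w=\min\{\operatorname{ord}N_\eps,\ \operatorname{ord}b_\eps,\ \tfrac12\operatorname{ord}c_\eps\}$$
is a positive integer. Replace $y$ by $\eps^{-w}y$, multiply the second component by $\eps^w$, and let $\eps\to0$. The limit is
$$\widetilde Q=\bigl(Q'(x)+N(x)y+c(y),\ \ L(x)y+b(y)\bigr),$$
with $(N,b)\in\mathcal C$ and $(N,b,c)\neq0$. It is \'etale at a general point of $X\oplus0$. Hence it defines a birational map.

Take a general $x\in\widehat\Delta$ and a non-zero $y\in\ker L(x)$. Let $Z$ be the germ at $(x,y,0)$ of
$$\{(x,y,s)\ :\ L(x)y+sb(y)=0\},$$
where $y$ varies in an affine hyperplane not containing the origin. It is smooth of dimension $m$, and its slice $s=0$ is identified with $\widehat\Delta$. On $Z$ we have
$$\widetilde Q(x,sy)=(G,0),\qquad G=Q'(x)+sN(x)y+s^2c(y).$$
If $G$ had rank $m$ somewhere on $Z$, a point $(x,sy)$ with $s\neq0$ would have the same image as a general point of $X\oplus0$. This contradicts birationality. On the slice $s=0$ the map $G$ has rank $m-1$, so it has constant rank $m-1$ on $Z$. Composing with the local inverse of $Q'$, we conclude that $(Q')^{-1}\circ G$ maps $Z$ into $\widehat\Delta$.

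Let $(\dot x,\dot y,1)$ be tangent to $Z$. Differentiating the equation of $Z$ gives $\mu L(\dot x)y=-\mu b(y)$. The image of this vector under $(Q')^{-1}\circ G$ is $\dot x+\xi$, where $\xi=(dQ'_x)^{-1}N(x)y$. It is tangent to $\widehat\Delta$, so
$$\mu L(\xi)y=\mu b(y)\quad\text{on }\widetilde\Delta.$$
By parts (3) and (1) of Lemma~\ref{lem:delta}, we have $\xi=Ay$ for a linear map $A$, and $N(x)y=dQ'_x(Ay)+DL(x)y$ for some $D$. By part (2), $b(y)=L(Ay)y$. So $(N,b)$ has the form \eqref{eq:trivial}. Since it lies in $\mathcal C$, it is zero.

Now $Z$ contains the curves on which $x$ and $y$ are constant. Their images are $x+s^2\eta+\cdots$, with $\eta=(dQ'_x)^{-1}c(y)$, so $\mu L(\eta)y=0$. By Lemma~\ref{lem:delta}, $\eta$ is a regular section of $X\otimes\OO(-1,2)$. Hence $\eta=0$ and $c=0$, a contradiction.
\end{proof}

\begin{Lemma}\label{lem:distinct}
In Proposition~\ref{prop:ext}, the component $\cK^{[k]}$ determines $k$ and $\cK$. It is different from $\cL_{(m+k-1)}$.
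\end{Lemma}

\begin{proof}
For a dominant quadratic map $Q$, choose $z_0$ with $dQ_{z_0}$ invertible and set $T_z=dQ_{z_0}^{-1}dQ_z$. Note that $T_zz'=T_{z'}z$. Call a subspace $Z$ \emph{stable} if all the $T_z$ preserve it. This means $\dim\sum_zdQ_z(Z)=\dim Z$, so it does not depend on $z_0$.

Up to a constant, the Jacobian is the product of the determinants of $T_z$ on the composition factors. If it is reduced, these factors are pairwise non-isomorphic, and so there are only finitely many stable subspaces. This applies to $Q'$. Hence a general $L$ vanishes on no non-zero subspace of $X$ which is stable for $Q'$.

For a general extension $Q$, the subspace $Y$ is stable. It is minimal, since the matrices $L(x_0)^{-1}L(x)$ generate $\operatorname{End}(Y)$. Suppose that $Z$ is stable and $Z\cap Y=0$. For $z\in Z$ and $y\in Y$ we get $T_zy=T_yz\in Y\cap Z=0$. So $L$ vanishes on the image of $Z$ in $X$, which is stable for $Q'$. Hence $Z=0$.

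Thus $Y$ is the unique minimal non-zero stable subspace. The system $W$ therefore determines $Y$, and also $Q'$, whose coordinates span the members of $W$ singular along $\PP(Y)$. Finally, the base locus of a general extension has codimension at least three, so $\cK^{[k]}\neq\cL_{(m+k-1)}$.
\end{proof}

\section{The irreducible components}\label{sec:count}

By Section~\ref{sec:codim} and Propositions~\ref{prop:ranktwo}, \ref{prop:rankone} and \ref{prop:triple}, every $W\in\Bir_2(\PP^4)$ is an ordinary member of one of the sixteen families. It remains to compare them.

\begin{proof}[Proof of Theorem~\ref{thm:ten}]
The families $\cR_4'$, $\cT_4$ and $\cT_2$ consist generically of lifts, so each lies in some $\cR_e$, which has larger dimension. The families $\cL_{(3,1)}$, $\cL_{(2,2)}$ and $\cQ_4$ are not components, by Lemmas~\ref{lem:linear} and \ref{lem:quadric}. Hence every component is one of the ten marked families.

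The family $\cL_{(4)}$ is a component by Proposition~\ref{prop:tenth}. So are $\cR_3$ and $\cR_4$, by Lemma~\ref{lem:P3} and Proposition~\ref{prop:ext}. Every member of these three families has a plane in the base or a base point of rank one, since both conditions are closed. A general member of $\cD_i$ has neither, because it contains a smooth pencil.

It remains to exclude $\cD_i\subset\cD_j$ for $i\neq j$. Every member of $\cD_2$ has a base line along which the rank is at most two. For $i\neq2$, the base curves of a general member of $\cD_i$ are generically reduced, hence of generic rank three. So $j\neq2$. Then $\dim\cD_i=24$ and $\dim\cD_j=25$, and the semicontinuity of $d_3$ leaves only $(i,j)=(4,5)$. But every member of $\cD_5$ has a line in its base, while a general member of $\cD_4$ has none.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strata}]
The ordinary members of a family form an open dense subset of it. So we only have to exclude inclusions between families with the same multidegree. By Theorem~\ref{thm:ten}, the only candidates are $\cR_4'\subset\cD_1$ and $\cT_4\subset\cD_6$. The first is excluded by dimension.

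A rational normal quartic and a general point lie on exactly $35-14=21$ independent cubics. By semicontinuity, every member of $\cD_6$ generates at most $21$ independent cubics. On the other hand, $\cT_4$ contains
$$\langle x_0h,\ x_1h,\ x_2x_3,\ x_2x_4,\ x_3x_4\rangle,\qquad h=x_2+x_3+x_4.$$
This system generates $7$, $12$ and $3$ independent cubics of degree $0$, $1$ and $2$ in $x_0,x_1$ respectively, that is, $22$ in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Let $r_n$ be the number of components of $\Bir_2(\PP^n)$ whose general member has reduced Jacobian. Lemma~\ref{lem:P3} gives $r_3\geq2$. Theorem~\ref{thm:ten}, together with Lemma~\ref{lem:jac}, Proposition~\ref{prop:ext} and the Jacobian of \eqref{eq:Ln}, gives $r_4=10$. By Propositions~\ref{prop:tenth} and \ref{prop:ext} and Lemma~\ref{lem:distinct},
$$r_n\geq1+r_3+r_4+\cdots+r_{n-1}.$$
Hence $r_5\geq13$, and $r_n\geq13\cdot2^{n-5}$ by induction. Finally, each component is closed and $\PGL_{n+1}$-invariant, so it contains the system of Proposition~\ref{prop:connected}.
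\end{proof}

\end{document}
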